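\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\half}{\tfrac12}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Classification of two-valued groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
All two-valued groups are classified, with no assumption of commutativity, involutivity, finite generation or uniqueness of inverses. There are four series: double cosets of a subgroup of order two, a special series built from monoids with zero, a circular series built from ordered groups, and an exceptional series built from modules of dimension three or four over~$\F_2$. The isomorphism problem is solved as well. This extends the theorem of Buchstaber, Gaifullin and Veselov on involutive commutative two-valued groups and answers one of their questions.
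\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a two-valued group the product of two elements is an unordered pair. The notion arose in the work of Buchstaber and Novikov on characteristic classes; the survey~\cite{Buc06} describes the resulting theory. We use the original definition, in which inverses need not be unique.

\begin{defin}
A \textit{two-valued group} is a set $X$ with an operation that assigns to $x,y\in X$ a two-element multiset $x*y=[z,w]$, subject to the following axioms.
\begin{itemize}
\item The four-element multisets $(x*y)*z$ and $x*(y*z)$ are equal.
\item There is an element $e$ with $e*x=x*e=[x,x]$ for all $x$.
\item Every $x$ has an \textit{inverse} $\bar x$, that is, $e\in x*\bar x$ and $e\in\bar x*x$.
\end{itemize}
An isomorphism is a bijection preserving $*$. We say that $X$ has \textit{unique inverses} if each of the conditions $e\in x*y$ and $e\in y*x$ forces $y=\bar x$. Such a group is \textit{reversible} if $\overline{x*y}=\bar y*\bar x$ for all $x,y$, and \textit{involutive} if $\bar x=x$ for all~$x$.
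\end{defin}

Any group becomes two-valued under the rule $x*y=[xy,xy]$. The result is called its \textit{double}.

Buchstaber, Gaifullin and Veselov~\cite{BGV} classified the involutive commutative two-valued groups. Gaifullin~\cite{Gai} then showed that involutivity implies commutativity. As far as we know, this is the widest class for which a classification has been available. Outside it, Kornev~\cite{Kor3} treated multivalued groups with three elements, Posadskiy~\cite{Pos} found double coset two-valued groups that are not coset groups, and Levine found a six-element example with non-unique inverses, see~\cite[Table~1]{Kor26}.

Finite reversible two-valued groups are also related to algebraic combinatorics~\cite{BVEP}. Muzychuk and Ponomarenko~\cite{MP} proved that an association scheme with valencies at most two comes from a permutation group, unless its thin residue is a Klein four-group. Their theorem starts from a scheme, whereas a two-valued group supplies only structure constants. Commutative table algebras generated by an element of degree two were studied by Blau~\cite{Bla}.

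The purpose of this paper is to classify all two-valued groups in terms of single-valued algebraic data. The answer involves four constructions.

\subsection*{1. Principal series}
Let $h$ be an element of order two in a group $G$, and put $H=\{1,h\}$. The set $X_{G,h}=H\backslash G/H$ is a reversible two-valued group (see~\cite{Buc06}) with the product
$$
HgH*Hg'H=[Hgg'H,\ Hghg'H].
$$
Doubles correspond to central $h$. The coset group $A/\iota$ of a group $A$ by an involutive automorphism is $X_{A\rtimes C_2,h}$, with $h$ acting as $\iota$. So this series contains both the principal and the unipotent series of~\cite{BGV}.

\subsection*{2. Special series}
Let $\Gamma$ be a group and let $B$ be a monoid with zero $0\ne1$ and a central element $s$ of order two. Put $B^*=B\setminus\{0\}$. Suppose that $\deg\colon B^*\to\Gamma$ satisfies $\deg bb'=\deg b\deg b'$ whenever $bb'\ne0$, and that its non-empty fibres are the two-element sets $\{b,sb\}$. Put
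$$
Y_{\Gamma,B}=B^*\sqcup(\Gamma\setminus\deg B^*)
$$
and extend $\deg$ by the identity map. If $x,y\in B^*$ and $xy\ne0$, set $x*y=[xy,xy]$. Otherwise let $x*y$ be the fibre over $\deg x\deg y$, repeated twice if it is a single point. The case $B=\{0,1,s\}$ is a construction of Buchstaber and Rees~\cite{BR}. The special series of~\cite{BGV} arises when $\Gamma$ is Boolean and $B^*=\{1,s\}\times\Gamma'$ for a subgroup~$\Gamma'$.

\subsection*{3. Circular series}
Let $P$ be a submonoid of a group $G$ with $G=P\cup P^{-1}$. Let $c\in P$ satisfy $cP=Pc$, put $Z=P\setminus cP$, and suppose that $G=\bigcup_{n\in\Z}c^nZ$. Let $p\in Z$ satisfy one of two conditions:
\begin{itemize}
\item[(a)] $p\in P^{-1}$, $p^2\ne1$, and the set $\{c^{-1},pc^{-1}\}$ is invariant under conjugation;
\item[(b)] $c$ and $p$ are central, $P\setminus P^{-1}=pP$, and $p^2\ne c$.
\end{itemize}
Then $Z_{G,P,c,p}$ is the set $Z$ with the product
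$$
x*y=\begin{cases}[xy,\ xy]&\text{if }xy\in Z,\\ [c^{-1}xy,\ pc^{-1}xy]&\text{otherwise.}\end{cases}
$$
The second line is a carry, as in the classical passage between linear and circular orders on groups.

\subsection*{4. Exceptional series}
Let $\Gamma$ be a group and let $N$ be an $\F_2\Gamma$-module generated by a vector $h$, with $3\le\dim N\le\infty$. Angle brackets denote linear spans. Consider cochains with values
$$
\varphi(\gamma_1,\dots,\gamma_n)\in N/\langle h,\gamma_1h,\dots,\gamma_1\cdots\gamma_nh\rangle
$$
and the usual coboundary of group cohomology. Denote the second cohomology group of this complex by $\CH(\Gamma,N,h)$. Adapting a term of~\cite{BGV}, we call its $2$-cocycles \textit{quasi-cocycles}. As usual, we normalize them by $\varphi(1,\gamma)=\varphi(\gamma,1)=0$. Let $W_{\Gamma,N,h,\varphi}$ be the set of pairs $(n,\gamma)$ with $\gamma\in\Gamma$ and $n\in N/\langle h,\gamma h\rangle$, with the product
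\begin{equation}\label{eq_W}
(n,\gamma)*(n',\delta)=[(n'',\gamma\delta),\ (n''+\gamma h,\gamma\delta)],\qquad n''=n+\gamma n'+\varphi(\gamma,\delta).
\end{equation}
If $\varphi$ comes from an ordinary cocycle, this is $X_{G,h}$ for the corresponding extension $G$ of $\Gamma$ by $N$. The \textit{exceptional series} consists of the groups $W_{\Gamma,N,h,\varphi}$ with $\dim N\in\{3,4\}$.

\begin{theorem}\label{thm_main}
Every two-valued group is isomorphic to a member of the principal, special, circular or exceptional series. For each of the dimensions $3$ and $4$, the exceptional series contains a group that belongs to none of the other three series.
\end{theorem}

The next theorem lists the groups without overlaps and describes all isomorphisms.

\begin{theorem}\label{thm_iso}
A two-valued group that is not a double is isomorphic to a group of exactly one of the following kinds:
\begin{enumerate}
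\item $X_{G,h}$, where $h$ fails to commute with some conjugate of $h$;
\item $Y_{\Gamma,B}$;
\item $Z_{G,P,c,p}$;
\item $W_{\Gamma,N,h,\varphi}$, where $3\le\dim N\le\infty$.
\end{enumerate}
It determines the defining data up to isomorphism, except that in \textup{(3)}, case \textup{(a)}, the pair $(c,p)$ may be replaced by $(cp^{-1},p^{-1})$, and in \textup{(4)} the quasi-cocycle may be replaced by a cohomologous one. If $\dim N\ge5$, then the natural map $H^2(\Gamma,N)\to\CH(\Gamma,N,h)$ is an isomorphism, so the groups \textup{(4)} are then principal.
\end{theorem}

\begin{example}
Take $G=\Z$, $P=\Z_{\ge0}$, $p=1$ and $c=n\ge3$. We get the set $\{0,\dots,n-1\}$ with $i*j=[i+j,i+j]$ for $i+j<n$ and $i*j=[i+j-n,i+j-n+1]$ otherwise. This group has unique inverses but is not reversible.
\end{example}

\begin{example}
Take $G=\langle p,x\mid p^3=1,\ xpx^{-1}=p^{-1}\rangle$, $P=\{p^ix^n\mid n\ge0\}$ and $c=p^{-1}x^2$. The resulting circular group is Levine's example.
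\end{example}

The paper is arranged as follows. Section~\ref{s_thin} introduces orthogonals, by which the cases are separated, and Section~\ref{s_constr} checks the constructions. Sections~\ref{s_nonrev} and~\ref{s_one} lead to the special and circular series. Sections~\ref{s_thick}--\ref{s_quasi} deal with reversible groups. The proofs are completed in Section~\ref{s_end}, where we also answer a question from~\cite{BGV}.

\section{Thin elements and orthogonals}\label{s_thin}

The vector space $\Q X$ with basis $X$ is an associative algebra with the product $xy=\half(z+w)$, where $x*y=[z,w]$. Its unit is $e$, which we now write as $1$. The coefficient of $1$ in $f$ is denoted by $\tau(f)$.

Any product of elements of $X$ has non-negative coefficients with sum one. For such vectors, $z\in f$ and $f\subset f'$ refer to their supports, while $xy\in X$ means that the two values of $x*y$ coincide. We often compare coefficients in the following way: if $y+f_1=f_2+f_3$ with $y\in X$ and $y\notin f_2$, then $f_3=y$. Every statement has a mirror version, obtained by reversing the multiplication.

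\begin{lem}\label{lem_thin}
If $x,y\in X$ and $xy=1$, then $yx=1$.
\end{lem}

\begin{proof}
If $1\in ux$, then $y\in uxy=u$. If $1\in yv$, then $x\in xyv=v$. So $x$ and $y$ are the only inverses of each other, and $yx=\half(1+r)$ for some $r\in X$. As $x^2y^2=1$, we have $uv=1$ for all $u\in x^2$ and $v\in y^2$. By the uniqueness just proved, $x^2,y^2\in X$ and $y^2x^2=\half(1+r')$ for some $r'\in X$. But $y^2x^2=\frac14(1+r)+\half yrx$. If $r\ne1$, then $r'=r$ and $yrx=yx$. Multiplying by $x$ on the left and $y$ on the right gives $r=1$.
\end{proof}

Elements as in the lemma are called \textit{thin}, and all others \textit{thick}. Put $\nu(x)=1$ for thin and $\nu(x)=2$ for thick $x$. If $g$ is thin, then $gx,xg\in X$ for every $x$; for instance, each $z\in gx$ satisfies $g^{-1}z=x$. So the thin elements form a group $T$, and $X$ is a double exactly when $X=T$.

For a thick $x$ with an inverse $\bar x$ we have
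$$
x\bar x=\half(1+\lambda),\qquad \bar xx=\half(1+\rho),\qquad \lambda x=x\rho,
$$
with $\lambda,\rho\in X\setminus\{1\}$. The last equality comes from $x\bar xx$. All elements $\lambda,\rho$ obtained in this way are called \textit{orthogonals}; the term is borrowed from~\cite{MP}. Replacing $x$ by $gx$ shows that conjugation by $T$ permutes the orthogonals.

\begin{lem}\label{lem_inv}
Let $x,\bar x,\lambda,\rho$ be as above.
\begin{itemize}
\item[(a)] If $1\in ux$ and $u\ne\bar x$, then $\rho$ is thin and $u=\rho^{-1}\bar x$.
\item[(b)] If $y$ is thick and $xy=z\in X$, then $z$ is thick, $1\in xv$ for all $v\in y\bar z$, and $1\in vy$ for all $v\in\bar zx$.
\item[(c)] If $\lambda x=x$, then $\lambda^2=1$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Write $ux=\half(1+g)$. Multiplication by $\bar x$ gives $\bar x+g\bar x=u+u\lambda$, so $g\bar x=u$. Multiplying this by $x$, we get $g+g\rho=1+g$, that is, $g\rho=1$.

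(b) If $z$ were thin, then $x(yz^{-1})=1$. So $z$ is thick. For $y\bar z=\half(v+v')$ we have $\tau(xv)+\tau(xv')=2\tau(z\bar z)=1$. Neither term equals $1$, so both are positive. The last claim is the mirror one.

(c) Multiplication by $\bar x$ gives $\lambda+\lambda^2=1+\lambda$.
\end{proof}

Suppose now that inverses are unique. Then we write $\lambda(x)$ and $\rho(x)=\lambda(\bar x)$, with the value $1$ for thin $x$. Since $\tau(xy)$ equals $1/\nu(x)$ for $y=\bar x$ and $0$ otherwise, $\tau$ is a trace, and the coefficient of $z$ in $f$ is $\nu(z)\tau(f\bar z)$.

\begin{lem}\label{lem_unique}
Let $X$ have unique inverses.
\begin{itemize}
\item[(a)] If $x,y$ are thick and $xy=z\in X$, then $\rho(x)=\lambda(y)$ and $\rho(z)=\rho(y)$.
\item[(b)] If every orthogonal is its own inverse, then $X$ is reversible.
\end{itemize}
\end{lem}

\begin{proof}
(a) By Lemma~\ref{lem_inv}(b), $y\bar z=\bar x$ and $\bar zx=\bar y$. Hence $\bar xx=y\bar zx=y\bar y$ and $\bar zz=\bar zxy=\bar yy$.

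(b) Let $xy=\half(z+w)$ and suppose that $y\notin\bar xz$. From $\bar xz+\bar xw=y+\rho(x)y$ we get $\bar xw=y$. Then $xy=\half(w+\lambda(x)w)$, so $z=\lambda(x)w$. But $\tau(x\bar x\lambda(x))>0$ by assumption, so $\bar x\in\bar x\lambda(x)$. Hence $y=\bar xw\in\bar xz$, a contradiction. Thus $z\in xy$ implies $\tau(\bar xz\bar y)>0$, that is, $\bar z\in\bar y\bar x$. A two-element multiset is determined by its support.
\end{proof}

In a reversible group the orthogonals are their own inverses, and
$$
z\in xy\iff y\in\bar xz\iff x\in z\bar y.
$$
We call an element $x$ of such a group \textit{flat} if $\lambda(x)$ is thin.

\begin{lem}\label{lem_rev}
Let $X$ be reversible.
\begin{itemize}
\item[(a)] An element $x$ is flat if and only if $\lambda(x)x=x$, and if and only if $\bar x$ is flat.
\item[(b)] If $xy=\half(z+w)$ with $z\ne w$, then $w\in\lambda(x)z$ and $w\in z\rho(y)$.
\item[(c)] If $x,y$ are thick and $xy\in X$, then $x,y$ are flat and $\rho(x)=\lambda(y)$.
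\item[(d)] Let $\lambda(u)=\lambda(w)$. If this element is thin, then $w\in uv$ implies $uv=w$. If it is thick, then $w=ug$ for some $g\in T$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We always have $x\in\lambda(x)x=x\rho(x)$. Apply Lemma~\ref{lem_inv}(c) and its mirror version.

(b) As $y\in\bar xz$, we have $xy\subset x\bar xz=\half(z+\lambda(x)z)$. The second claim is the mirror one.

(c) By Lemma~\ref{lem_unique}(a), $\rho(x)=\lambda(y)$. For $z=xy$ we have $\bar zx=\bar y$, hence $\bar xxy=\bar xz=y$. So $\lambda(y)y=y$, and (a) applies.

(d) In the thin case $uv\subset u\bar uw=w$. In the thick case, (c) gives $\bar uw=\half(v+v')$ with $v\ne v'$, and
$$
\tau(\bar uw\cdot\bar wu)=\tau(u\bar u\cdot w\bar w)=\tfrac14\bigl(1+\tau(\lambda(u)^2)\bigr)>\tfrac14 .
$$
If $v$ and $v'$ were both thick, the left side would be $\frac14$. So $\bar uw$ contains a thin $g$, and $w=ug$.
\end{proof}

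\section{The series and their orthogonals}\label{s_constr}

\begin{propos}\label{prop_constr}
The sets $Y_{\Gamma,B}$, $Z_{G,P,c,p}$ and $W_{\Gamma,N,h,\varphi}$ are two-valued groups. Apart from doubles, the four kinds in Theorem~\ref{thm_iso} have the following mutually exclusive properties.
\begin{enumerate}
\item Some orthogonal is thick, and $1\in r*r$ for every orthogonal $r$.
\item There is exactly one orthogonal, and it is thin of order two.
\item There is an orthogonal $p$ with $1\notin p*p$.
\item There are at least two orthogonals, and all are thin of order two.
\end{enumerate}
\end{propos}

\begin{proof}
(1) The coset $HgH$ is thin exactly when $g$ commutes with $h$, and $\lambda(HgH)=Hghg^{-1}H$.

(2) Let $R$ be the quotient of the monoid algebra of $B$ obtained by identifying the zero of $B$ with $0$ and $s$ with $-1$. Send $x\in B^*$ to $(\deg x,x)\in\Q\Gamma\times R$, and any other $x$ to $(\deg x,0)$. The images are linearly independent and multiply by the stated rule. This proves associativity.

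To invert $x$, take $y$ of degree $(\deg x)^{-1}$. If neither $xy$ nor $yx$ is a non-zero product in $B^*$, then $x*y=y*x=[1,s]$. If, say, $xy\in B^*$, we may assume that $xy=1$. Then $yx$ is a non-zero idempotent in $\{1,s\}$, so $yx=1$. The only possible orthogonal is $s$.

(3) Here juxtaposition denotes the product in $G$. Note that $cP$ is a two-sided ideal of $P$. Let $x,y\in Z$ and $xy=cw$ with $w\in P$. Then $x'=x^{-1}c$ lies in $P\setminus P^{-1}$ and $y=x'w$, so $w\in Z$. Also $pw\in Z$: in case (a) because $p^{-1}\in P$, and in case (b) because $x'\in pP$. So the product is well defined.

The element $\kappa=\half(1+p)c^{-1}$ is central in $\Q G$. Define a linear map $R$ by $R(g)=g$ for $g\in Z$ and $R(g)=\kappa g$ for $g\in cP$. The averaged product of $x$ and $y$ is $R(xy)$. Considering the cases $xy\in Z$ and $xy\in cP$, we find $R(R(xy)z)=R^2(xyz)$. In the same way $R(xR(yz))=R^2(xyz)$, which proves associativity.

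An inverse of $x$ is $x^{-1}$ if $x\in P^{-1}$, and $x^{-1}c$ otherwise. In the second case $x*\bar x=[1,p]$, and $\bar x*x$ is $[1,p]$ or $[1,p^{-1}]$. The formula for $*$ shows that the only possible orthogonals are $p$ and, in case (a), $p^{-1}$. It also shows that $1\notin p*p$.

(4) Formula~\eqref{eq_W} does not depend on the representatives of $n$, $n'$ and $\varphi(\gamma,\delta)$. Each of the two products of three elements over $\gamma,\delta,\varepsilon$ is uniformly distributed on a coset of $\langle h,\gamma h,\gamma\delta h,\gamma\delta\varepsilon h\rangle$. The two cosets agree if and only if the quasi-cocycle identity holds at $(\gamma,\delta,\varepsilon)$.

The equation $n''=0$ for $\delta=\gamma^{-1}$ determines a unique right inverse. It is also a left inverse, by the identity at $(\gamma^{-1},\gamma,\gamma^{-1})$. Finally $\lambda(n,\gamma)=(\gamma h,1)$, and these elements span $N/\langle h\rangle$, which has dimension at least two.
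\end{proof}

\section{Non-reversible two-valued groups}\label{s_nonrev}

We show that a non-reversible group has essentially one orthogonal.

\begin{propos}\label{prop_nonunique}
If inverses in $X$ are not unique, then there is a thin orthogonal $g$ such that every orthogonal is $g$ or $g^{-1}$.
\end{propos}

\begin{proof}
By Lemma~\ref{lem_inv}(a), after reversing the multiplication if necessary, there are mutually inverse thick elements $y,z$ such that
$$
zy=\half(1+g),\qquad g\in T,\qquad gz\ne z .
$$
Write $yz=\half(1+l)$, so that $ly=yg$. By the same lemma, $1\in vy$ implies $vy=\half(1+g^{\pm1})$, and $1\in vz$ implies $v\in\{y,yg^{-1}\}$.

Let $u$ be thick, with $\bar uu=\half(1+r)$ and $u\bar u=\half(1+\lambda)$. We must show that $r=g^{\pm1}$. Write $uz=\half(a+b)$. Then $ay+by=u+ug$.

Suppose that $ay=u$; the case $by=u$ is the same. Then $(\bar ua)y=\half(1+r)$. So some $v\in\bar ua$ has $1\in vy\subset\{1,r\}$, and $r=g^{\pm1}$.

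Otherwise $ay=by=\half(u+ug)$. Multiplication by $z$ gives $a+al=b+bl=uz+ugz$. If $a\ne b$, then $al=b$, and therefore $ugz=uz$. Multiplying by $\bar u$, we get $gz+rgz=z+rz$, so $rz=gz$. Multiplying by $y$, we get $r+rg=g+g^2$. As $rg\ne g$, this means that $r=g$.

There remains the case $uz=a\in X$. By Lemma~\ref{lem_inv}(b), $\bar au\subset\{y,yg^{-1}\}$, and hence $z\bar au\subset\{1,g,g^{-1}\}$. Take $v\in z\bar a$. Then $vu\subset\{1,g,g^{-1}\}$, and $1\in uv$ by the same lemma. If $v=\bar u$, we are done. Otherwise $\lambda$ is thin and $v=\bar u\lambda^{-1}$, by the mirror version of Lemma~\ref{lem_inv}(a). Then $vur=\bar u\lambda^{-1}\lambda u$ contains $1$, and again $r=g^{\pm1}$.
\end{proof}

\begin{propos}\label{prop_nonrev}
Let $X$ have unique inverses, and let $p$ be an orthogonal with $\bar p\ne p$. Then $p$ is thick, $p\bar p=\bar pp=\half(1+p)$, and $p$ is the only orthogonal.
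\end{propos}

\begin{proof}
Let $p=\lambda(x)$. As $\tau(\bar px\bar x)>0$, we have $\bar px=\half(x+y)$ for some $y$. Multiplication by $\bar x$ gives $\bar p+\bar pp=\half(1+p)+y\bar x$, so $\bar pp=\half(1+p)$. In particular $p$ is thick. Starting from $\bar x\in\bar x\bar p$, we get $p\bar p=\half(1+p)$ in the same way. So $p$ is invertible in $\Q X$, with $p^{-1}=2\bar p-1$.

The same argument shows that $\bar p$ is not an orthogonal, since otherwise $p\bar p=\half(1+\bar p)$. Using the trace, we conclude that for all $v\in X$
\begin{equation}\label{eq_p}
v\notin vp,\qquad v\in v\bar p\iff\rho(v)=p .
\end{equation}

Suppose that $u$ is thick and $r=\rho(u)\ne p$. By Lemma~\ref{lem_unique}(a), $up=\half(a+b)$ with $a\ne b$, and $u\ne a,b$ by~\eqref{eq_p}. Multiplication by $\bar p$ gives
$$
a\bar p+b\bar p=u+\half(a+b).
$$
Neither $a\bar p$ nor $b\bar p$ equals $u$, since that would give $\rho(u)=\rho(\bar p)=p$. Nor can $a\bar p=\half(u+a)$, since multiplication by $p$ would give $a=up$. Hence
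$$
a\bar p=\half(u+b),\qquad b\bar p=\half(u+a).
$$
Subtracting and using $2\bar p=1+p^{-1}$, we get $(a-b)p=\half(b-a)$. Thus $bp=\half(a+v)$ for some $v\in X$, and
$$
2v\bar p=v+vp^{-1}=v+2b-ap^{-1}=v+a+b-u .
$$
The left side has non-negative coefficients, so $v=u$ and $u\bar p=up$. Multiplication by $\bar u$ gives $\bar p+r\bar p=p+rp$. Hence $r\bar p=p$ and $rp=\bar p$.

It follows that $r^2p=p$, so $r^2=1$. It also follows that $2p^2=2r\bar pp=r+\bar p$, so $r$ is the only orthogonal other than $p$. Since $\tau(ur\bar u)>0$, we have $\lambda(u)u=ur=u$. By Lemma~\ref{lem_inv}(c), $\lambda(u)$ is thin, so $\lambda(u)=r$ and $ru=u$.

The element $a$ is thick, since $a\bar p\notin X$, and $\rho(a)\ne p$ by~\eqref{eq_p}. So the conclusion just reached applies to $a$ and gives $ra=a$. Finally, $u\in a\bar p$ implies $p\in\bar ua$ by the trace property. Hence $b\in up\subset u\bar ua=\half(a+ra)=a$, a contradiction.
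\end{proof}

\section{The special and circular series}\label{s_one}

\begin{propos}\label{prop_special}
If the only orthogonal of $X$ is a thin element $s$ of order two, then $X\cong Y_{\Gamma,B}$, and the data are determined by $X$.
\end{propos}

\begin{proof}
The element $s$ commutes with thick elements because $\lambda x=x\rho$. It commutes with thin ones because they permute the orthogonals. So $c=\half(1+s)$ is a central idempotent, and $cx\bar x=c\bar xx=c$ for all $x$.

If $z\in xy$, then $\bar xz\subset\{y,sy\}$. So $c\bar xz=cy$, and $cz=cxy$. Hence $\Gamma=cX$ is a group, and every product $xy$ has the form $z$ or $\half(z+sz)$. Therefore $B=(1-c)X\cup\{0\}$ is a monoid with zero. Its non-zero elements correspond bijectively to the $x$ with $sx\ne x$. Setting $\deg((1-c)x)=cx$, we obtain $X\cong Y_{\Gamma,B}$. Applied to $Y_{\Gamma,B}$, this procedure returns the original data.
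\end{proof}

\begin{propos}\label{prop_circular}
Let $p$ be an orthogonal of $X$. Suppose that either
\begin{itemize}
\item[(a)] $p$ is thin, $p^2\ne1$, and every orthogonal is $p$ or $p^{-1}$; or
\item[(b)] $X$ has unique inverses and $\bar p\ne p$.
\end{itemize}
Then $X\cong Z_{G,P,c,p}$, and the data are determined by $X$ and $p$.
\end{propos}

The group $G$ will be obtained by formally inverting $c=\half(1+p)\in\Q X$. This rests on the following lemma.

\begin{lem}\label{lem_circular}
Under the assumptions of Proposition~\ref{prop_circular}, the following hold.
\begin{itemize}
\item[(i)] Each $x\in X$ satisfies $xp=px$ or, in case \textup{(a)} only, $xp=p^{-1}x$. Accordingly, $xc=cx$ or $xc=p^{-1}cx$.
\item[(ii)] Each product $xy$ lies in $X$ or equals $cw$ with $w,pw\in X$.
\item[(iii)] If $c^mx=c^ny$ with $x,y\in X$ and $m\ge n\ge0$, then $m=n$ and $x=y$.
\end{itemize}
\end{lem}

\begin{proof}
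Claim (i) follows from $\lambda x=x\rho$ and the invariance of the set of orthogonals under $T$; in case (b) we also use Proposition~\ref{prop_nonrev}. In (ii) the condition $pw\in X$ is automatic, since $2xy$ has integer coefficients.

\textit{Case} (a). The cyclic group generated by $p$ acts freely on $X$. Indeed, for thick $x$ the equality $p^jx=x$ gives $p^j(1+\lambda)=1+\lambda$, so $p^j=1$ because $\lambda^2\ne1$.

Let $xy=\half(z+w)$ with $x$ thick. Then $\bar xz+\bar xw=y+\rho y$. If $\bar xz$ is $y$ or $\rho y$, then multiplication by $x$ and (i) give $xy\in cX$. Otherwise $\bar xz=\bar xw$. Then $z+\lambda z=w+\lambda w$, and $z=w$ by freeness. This proves (ii).

In (iii) we must have $y=p^jx$, and then $c^m=c^np^j$ by freeness. Apply a faithful character $p\mapsto\zeta$ with $|\zeta|=1$. Since $0<|1+\zeta|<2$, we get $m=n$ and $p^j=1$.

\textit{Case} (b). For thick $z$ we have $z\in\bar pz$ by~\eqref{eq_p}, so $p^{-1}z=2\bar pz-z$ lies in $X$. If a product $xy$ of thick elements contains a thin $g$, then $y=\bar xg$ and $xy=cg$. If $pz$ contains only thick elements, then applying $p^{-1}$ shows that they coincide. So for every $z$, either $pz\in X$ or $pz=cg$ with $g\in T$.

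Suppose that $xy=\half(z+w)$ lies in neither $X$ nor $cX$. Then $x,y,z,w$ are thick, and neither $\bar xz$ nor $\bar xw$ equals $y$. As $\bar xz+\bar xw=y+py$, both contain $y$. Hence $xy\subset x\bar xz=cz$, so $w\in pz$. Here $pz\ne w$, because $xy\ne cz$. Therefore $w=pg$ with $g\in T$, and likewise $z=pg'$ with $g'\in T$. Then $(p^{-1}x)y=\half(g+g')$ with $g\ne g'$. This product should equal $cg$, which contains the thick element $pg$. The contradiction proves (ii).

For (iii), suppose that $cf=0$, that is, $pf=-f$, for some $f\ne0$. The sums of absolute values of the coefficients of $f$ and $pf$ agree, so no cancellation occurs in $pf$. Thus, if $z$ occurs in $f$, then all elements of $pz$ occur in $f$ with the opposite sign. This excludes $pz=cg$, since $g$ and $pg$ would then have both equal and opposite signs. So $p$ maps the finite support of $f$ into itself, and $p^jz=z$ for some $z$ and some $j\ge1$.

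Each $w\in p^j$ then satisfies $wz=z$. So $\bar w\in z\bar z$, and $w\in\{1,\bar p\}$. But $\bar pz=z$ would give $pz=z$, contrary to~\eqref{eq_p}. So $p^j=1$, which is impossible for thick $p$. Hence $c$ can be cancelled, and $c^{m-n}x=y$. If $m>n$, the left side contains both $x$ and the elements of $px$, contrary to~\eqref{eq_p}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_circular}]
By the lemma, $P=\bigcup_{n\ge0}c^nX$ is a submonoid of $\Q X$ in which $cP=Pc$ and $c$ can be cancelled on both sides. So $P$ embeds in its localization $G=P[c^{-1}]$. Every element of $G$ is uniquely of the form $c^nx$ with $n\in\Z$ and $x\in X$.

The products $x\bar x$ and $\bar xx$ equal $1$, $c$ or, in case (a), $p^{-1}c$. So $G$ is a group, and $x^{-1}c\in P$ for all $x\in X$. It follows that $G=P\cup P^{-1}$, $X=P\setminus cP$ and $P\cap P^{-1}=T$.

In case (a), claim (i) gives the invariance of $\{c^{-1},pc^{-1}\}$. In case (b), $c$ and $p$ are central, and $p^2\ne c$ because $\bar p\ne p$. Also $P\setminus T=pP$, since $c=p\bar p$ and $p^{-1}z\in X$ for thick $z$. By (ii), the product of $X$ is that of $Z_{G,P,c,p}$.

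Conversely, the multiplication of $G=\bigsqcup_n c^nZ$ is determined by the rules in (i) and (ii). These can be read off from $Z_{G,P,c,p}$ and $p$, since $p^2\ne1$ in $G$.
\end{proof}

\section{Reversible two-valued groups with a thick orthogonal}\label{s_thick}

\begin{theorem}\label{thm_thick}
Let $X$ be a reversible two-valued group with a thick orthogonal. Then $X\cong X_{G,h}$, and the pair $(G,h)$ is unique up to isomorphism.
\end{theorem}

Fix a non-flat element $t$ and put
$$
\Omega=\Omega_t=\{(x,z)\in X\times X\mid x\in tz\}.
$$
In the involutive case this set was introduced in~\cite[Section~8]{BGV} and made into an abelian group. In general it carries no group law. We shall colour the pairs of its points by elements of $X$ and obtain $G$ as the group of colour-preserving permutations.

\subsection{The double cover}
Let $\pi_1,\pi_2\colon\Q\Omega\to\Q X$ be the projections. By Lemma~\ref{lem_rev}(c), each $x\in X$ has exactly $\nu(x)$ preimages in $\Omega$ under either of them. Let $h$ and $k$ be the involutions of $\Omega$ whose orbits are the fibres of $\pi_1$ and $\pi_2$, respectively, and put $\sigma=hk$. Then
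\begin{equation}\label{eq_proj}
\pi_2(f+hf)=2\bar t\,\pi_1f,\qquad \pi_1(f+kf)=2t\,\pi_2f .
\end{equation}
Call a function on $\Omega$ \textit{odd} if both $h$ and $k$ change its sign. An odd function is constant on $\sigma$-orbits and vanishes at fixed points of $h$ and $k$. A vector $f\in\Q\Omega$ is odd if and only if $\pi_1f=\pi_2f=0$. Denote by $F$ the set of fixed points of $\sigma^2$.

\begin{lem}\label{lem_F}
If $\omega=(x,z)\in F$, then $x$ and $z$ are thick and flat, $\lambda(x)=\rho(\lambda(t))$ and $\lambda(z)=\rho(\rho(t))$. Moreover, $\sigma\omega$ differs from $\omega$ in both coordinates. In particular, $\sigma$ has no fixed points.
\end{lem}

\begin{proof}
Formulae~\eqref{eq_proj} give $\pi_1(\sigma\omega+\sigma^{-1}\omega)=2\lambda(t)x$ for every $\omega=(x,z)$. So for $\omega\in F$ and $x'=\pi_1\sigma\omega$ we have $\lambda(t)x=x'$ and $\lambda(t)x'=x$. As $\lambda(t)$ is thick, $x$ is thick, and Lemma~\ref{lem_rev}(c) applies. If $x'=x$, then $\lambda(t)\in x\bar x$ would be thin. The second coordinate is treated symmetrically.
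\end{proof}

\begin{lem}\label{lem_act}
For $\omega=(x,z)\in\Omega$ and $u\in X$ there is a unique vector $\omega u=\half(\omega'+\omega'')$, with $\omega',\omega''\in\Omega$, whose projections are $xu$ and $zu$. The points $\omega',\omega''$ are distinct if and only if $u$ is thick. They never form a $\sigma$-orbit.
\end{lem}

\begin{proof}
Join an entry $a$ of $x*u$ to an entry $q$ of $z*u$ when $(a,q)\in\Omega$. Since $xu\subset tzu$ and $zu\subset\bar txu$, this bipartite graph on $2+2$ vertices has no isolated vertex. So it has a perfect matching, which proves existence. Write $h\omega=(x,z')$ and $k\omega=(x',z)$.

Suppose that $f=\half(\omega'+\sigma\omega')$ has the required projections, where $\omega'=(a,q)\in F$. Then $xu,zu\notin X$ by Lemma~\ref{lem_F}, so $z'\ne z$ and $x'\ne x$. As $hf=kf$, formula~\eqref{eq_proj} gives $\bar txu=zu$, that is, $z'u=zu$. Multiplying by $\bar u$, we get $z\lambda(u)=z'$. Similarly, $\lambda(u)$ interchanges $x$ and $x'$. Hence $tz'=tz\lambda(u)=\half(x+x')$, and $hk\omega=(x',z')=kh\omega$. So $\omega\in F$, and $\lambda(x)=\lambda(a)$ is thin. By Lemma~\ref{lem_rev}(d), $xu=a$, a contradiction. This proves the last claim.

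The difference of two candidates for $\omega u$ is odd. If it is non-zero, then it is positive on a $\sigma$-orbit contained in the first candidate. This has just been excluded, so $\omega u$ is unique.

For thin $u$, clearly $\omega'=\omega''$. Suppose that $u$ is thick and $xu,zu\in X$. If $x$ were thin, then $z=\bar tx$ would be non-flat, contrary to Lemma~\ref{lem_rev}(c). So $x$ is thick, and likewise $z$. The same lemma shows that $\rho(x)=\rho(z)$ is thin. By Lemma~\ref{lem_rev}(b), $z'\in z\rho(x)=z$, which is impossible for thick~$x$.
\end{proof}

We extend $\omega\mapsto\omega u$ linearly. Put $\alpha=(1,\bar t)$ and $\beta=(t,1)$; they are fixed by $h$ and $k$, respectively. For $\omega=(x,z)$ we have $\alpha x=\half(\omega+h\omega)$ and $\beta z=\half(\omega+k\omega)$.

\begin{lem}\label{lem_colour}
\begin{itemize}
\item[(a)] The maps $\omega\mapsto\omega u$ commute with $h$ and $k$. For $g\in T$ we have $(\omega u)g=\omega(ug)$ and $(\omega g)u=\omega(gu)$.
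\item[(b)] $\omega'\in\omega u$ if and only if $\omega\in\omega'\bar u$.
\item[(c)] $(\omega\bar u)u=\half(\omega+\omega\rho(u))$. If $\omega'\ne\omega''$ both lie in some $\eta u$, then $\omega''\in\omega'\rho(u)$. In particular, $h\omega\in\omega\rho(x)$ and $k\omega\in\omega\rho(z)$ for $\omega=(x,z)$.
\item[(d)] If $\eta u=\half(\omega+\sigma^{\pm1}\omega)$, then $\rho(u)$ is thick and $\omega\rho(u)=\half(\sigma\omega+\sigma^{-1}\omega)$.
\item[(e)] For any $\omega,\omega'$ there is exactly one $u$ with $\omega'\in\omega u$.
\end{itemize}
\end{lem}

\begin{proof}
(a) In each equality the two sides have the same projections, by~\eqref{eq_proj} in the case of $h$ and $k$. Apply the uniqueness in Lemma~\ref{lem_act}.

(b) Let $A_u(\omega,\omega')$ be the coefficient of $\omega'=(a,q)$ in $\omega u$, where $\omega=(x,z)$. Then
\begin{equation}\label{eq_A}
A_u(\omega,\omega')+A_u(\omega,h\omega')=2\tau(xu\bar a),
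\end{equation}
and similarly for $k$. By (a) and the equality $\tau(a\bar u\bar x)=\tau(xu\bar a)$, the function $\omega'\mapsto A_u(\omega,\omega')-A_{\bar u}(\omega',\omega)$ is odd. If it were non-zero, $\omega u$ would contain a $\sigma$-orbit.

(c) By (b), $2(\omega\bar u)u-\omega$ is a half-sum of two points. Its projections are those of $\omega\rho(u)$. This gives the first claim. The second follows because $\eta\in\omega'\bar u$, and the third by taking $\eta=\alpha,\beta$.

(d) By (c) and (a), $\omega\rho(u)$ contains both $\sigma\omega$ and $\sigma^{-1}\omega$. These points are distinct, since $\omega\notin F$ by Lemma~\ref{lem_act}.

(e) The number of such $u$ is $n(\omega,\omega')=\sum_u\nu(u)A_u(\omega,\omega')$. Since $\sum_u\nu(u)\tau(\bar axu)=1$, formula~\eqref{eq_A} shows that $n(\omega,\cdot)-1$ is odd. This function is non-negative at $\omega$ and, by (c), at $h\omega$. So (e) holds whenever $\omega$ and $\omega'$ lie in one orbit of the group generated by $h$ and $k$.

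Suppose that (e) fails. Then $n(\omega,h\omega')=n(\omega,k\omega')=0$ for some $\omega,\omega'$. Let $\eta=(a,q)$ be any point with $n(\omega,\eta)=0$. As $t$ lies in both $x\bar z$ and $a\bar q$, we have $\tau(x\bar zq\bar a)>0$. So there is an element $u$ common to $\bar xa$ and $\bar zq$. The vector $\omega u$ contains a point with first coordinate $a$ and a point with second coordinate $q$, but does not contain $\eta$. Hence $\omega u=\half(h\eta+k\eta)$. Taking $\eta=k\omega'$ and $\eta=h\omega'$, we get elements $u_\pm$ with
$$
\omega u_\pm=\half(\omega'+\sigma^{\pm1}\omega').
$$
They are distinct, since $\omega'\notin F$. By (a) and (b), $(\sigma\omega')\bar u_+=\omega'\bar u_-=\half(\omega+\sigma\omega)$. By (d), the elements $\lambda(u_\pm)$ are thick and $\sigma\omega\in\omega\lambda(u_\pm)$. So they are equal, by the case of (e) already proved. Lemma~\ref{lem_rev}(d) gives $u_+=u_-g$ with $g\in T\setminus\{1\}$. Then $\omega'g\in\omega u_+$, so $\omega'g$ is $\omega'$ or $\sigma\omega'$. By the same case of (e), $g$ is $1$ or the thick element $\rho(u_+)$. Both are impossible.
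\end{proof}

\subsection{Bad triples}
The element $u$ in (e) is called the \textit{colour} $d(\omega,\omega')$. Thus $\omega=(d(\alpha,\omega),d(\beta,\omega))$. A triple of points is \textit{bad} if
$$
d(\omega_1,\omega_3)\notin d(\omega_1,\omega_2)\,d(\omega_2,\omega_3).
$$
By reversibility this does not depend on the order of the points. By Lemma~\ref{lem_colour}(a), all colours in a bad triple are thick. We shall show that there are no bad triples. Put $E=\{\eta\in\Omega\mid\sigma^2\eta\in\eta T\}$, so that $F\subset E$.

\begin{lem}\label{lem_E}
If $\omega\in F$ and $\eta\in E$, then $u=d(\omega,\eta)$ is flat. If $\eta\in F$, then $u$ is thin.
\end{lem}

\begin{proof}
If $\eta\in F$, then Lemmas~\ref{lem_F} and~\ref{lem_rev}(d) show that both projections of $\omega u$ lie in $X$. So $u$ is thin by Lemma~\ref{lem_act}. Otherwise $\omega u$ contains the distinct points $\eta$ and $\sigma^2\eta$, so $\rho(u)=d(\eta,\sigma^2\eta)$ is thin.
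\end{proof}

\begin{lem}\label{lem_bad}
A bad triple lies in $E$ and contains neither $\alpha$ nor $\beta$. Exactly one of its three sides has a non-flat colour, and the opposite vertex lies in $F$.
\end{lem}

\begin{proof}
Put $u=d(\omega_1,\omega_2)$, $v=d(\omega_2,\omega_3)$ and $w=d(\omega_1,\omega_3)$. Let $O_i$ be the $\sigma$-orbit of $\omega_i$. The vector $(\omega_1u)v-\omega_1(uv)$ has zero projections, so it is odd. It is positive at $\omega_3$. Hence $\omega_3\ne\alpha,\beta$ and
\begin{equation}\label{eq_O}
O_3\subset(\omega_1u)v .
\end{equation}
The same holds for every ordering of the triple. In particular, $|O_i|\le4$.

We claim that $\omega_id(\omega_i,\omega_j)\subset O_j$ whenever $i\ne j$ and $\omega_j\notin F$. By symmetry, take $(i,j)=(3,2)$. Write $\omega_3\bar v=\half(\omega_2+\eta)$ and $\omega_1u=\half(\omega_2+\theta)$, and suppose that $\eta\notin O_2$. By~\eqref{eq_O}, the set $\{\sigma^l\omega_2,\sigma^l\eta\}$ meets $\{\omega_2,\theta\}$ for every $l$. For $l=1,2$ it does not contain $\omega_2$, so it contains $\theta$. But these two sets are disjoint, because $\sigma$ has no fixed points. The claim follows.

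Suppose that no vertex lies in $F$. By the claim, each colour defines a $2$-regular bipartite graph between the corresponding orbits. So all three orbits have the same size, $3$ or $4$. For each side we have $\omega_id(\omega_i,\omega_j)=\half(\omega_j+\sigma^l\omega_j)$, where $l=\pm1$, or the size is $4$ and $l=2$. Reversing the side changes the sign of $l$. By~\eqref{eq_O}, two sides cannot both have $l=2$. So we may assume that $l=\pm1$ for $u$ and $w$.

By Lemma~\ref{lem_colour}(d), $\lambda(u)=d(\omega_1,\sigma\omega_1)=\lambda(w)$ is thick. So $w=ug$ with $g\in T$. Then $\omega_2$ and $\omega_3g^{-1}$ both lie in $\omega_1u$. Hence $v\in\{g,\rho(u)g\}\subset\bar uw$, and the triple is not bad.

Thus we may assume that $\omega_3\in F$. By Lemma~\ref{lem_E}, $\omega_1,\omega_2\notin F$. The vector $\omega_3\bar v$ is $\sigma^2$-invariant, so it equals $\half(\omega_2+\sigma^2\omega_2)$, and $|O_2|=4$. By~\eqref{eq_O}, $\omega_1u$ meets $(\sigma\omega_3)\bar v$. Hence $\omega_1u=\half(\omega_2+\sigma^{\pm1}\omega_2)$. By Lemma~\ref{lem_colour}(d), $r=\rho(u)$ is thick and $(\omega_2r)r=\half(\omega_2+\sigma^2\omega_2)$. So $\omega_2\rho(r)=\sigma^2\omega_2$ is a single point, and $\omega_2\in E$. Similarly $\omega_1\in E$. By Lemma~\ref{lem_E}, $v$ and $w$ are flat, while $u$ is not.
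\end{proof}

\begin{lem}\label{lem_base}
Suppose that neither $\xi$ nor $\xi'$ belongs to a bad triple, and that $t'=d(\xi,\xi')$ is not flat. Then $\Phi(\omega)=(d(\xi,\omega),d(\xi',\omega))$ is a colour-preserving bijection $\Omega_t\to\Omega_{t'}$.
\end{lem}

\begin{proof}
By assumption, $\Phi(\omega)\in\Omega_{t'}$. Let $y=d(\xi,\omega)$. We show that the first projection of $\Phi(\omega u)$ is $yu$. Its support lies in $yu$. So the equality can fail only if $yu\notin X$ and both points of $\omega u$ have the same colour $a$ from $\xi$. Then $y$ and $u$ are thick and $\omega u=\xi a$, so $\rho(u)=\rho(a)$.

Apply the mirror version of Lemma~\ref{lem_rev}(d). If $\rho(u)$ is thin, we get $yu=a$, a contradiction. Otherwise $a=gu$ with $g\in T$. Applying $\bar u$ to $\omega u=(\xi g)u$, we get
$$
\omega+\omega\lambda(u)=\xi g+(\xi g)\lambda(u).
$$
As $\lambda(u)$ is thick, each side has just one point with coefficient $1$. So $\omega=\xi g$ and $y=g$ is thin, again a contradiction.

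The second projection is treated in the same way. By Lemma~\ref{lem_act}, $\Phi(\omega u)=\Phi(\omega)u$. By Lemma~\ref{lem_colour}(e), $\Phi$ preserves colours and is bijective.
\end{proof}

\begin{lem}\label{lem_nobad}
There are no bad triples.
\end{lem}

\begin{proof}
Take a bad triple, and let $\omega_3\in F$ be the vertex opposite its non-flat side. Choose $\xi\in\omega_3t$. By Lemma~\ref{lem_E}, $\xi\notin E$, so $\xi$ belongs to no bad triple. If both coordinates of $\xi$ were flat, then $h\xi,k\xi\in\xi T$ by Lemma~\ref{lem_colour}(c), and hence $\xi\in E$. So one of the colours $d(\alpha,\xi)$, $d(\beta,\xi)$ is a non-flat element $t'$.

Apply Lemma~\ref{lem_base} to this pair of points. The image of our triple is bad in $\Omega_{t'}$ and has the same colours. By Lemmas~\ref{lem_bad} and~\ref{lem_F} for $\Omega_{t'}$, both coordinates of $\Phi(\omega_3)$ are flat. But one of them is $d(\xi,\omega_3)=\bar t$.
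\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_thick}]
Let $G$ be the group of colour-preserving permutations of $\Omega$. By Lemmas~\ref{lem_base} and~\ref{lem_nobad}, every pair of colour $t$ is sent to $(\alpha,\beta)$ by an element of $G$. This element is unique, since a point is determined by its colours from $\alpha$ and $\beta$. So $G$ is transitive, and the stabilizer of $\alpha$ is $H=\{1,h\}$.

The orbits of $H$ are the fibres of $\pi_1$, so $HgH\mapsto\pi_1(g\alpha)$ is a bijection $H\backslash G/H\to X$. If $g,g'$ correspond to $x,y$, then $(g\alpha)y=\half(gg'\alpha+ghg'\alpha)$, and the first projection of this vector is $xy$. Hence $X\cong X_{G,h}$.

Suppose that also $X=X_{G',h'}$, and put $H'=\{1,h'\}$. Colour the pair $(gH',g'H')$ by $H'g^{-1}g'H'$. The colours from a fixed pair of colour $t$ define a map $\Phi\colon G'/H'\to\Omega_t$. By the definition of the product and Lemma~\ref{lem_act}, it satisfies $\Phi(\omega u)=\Phi(\omega)u$. So it is a colour-preserving bijection. Since $h'$ is not central, $G'$ acts faithfully. It becomes a transitive subgroup of $G$ with point stabilizer $H$, so $(G',h')\cong(G,h)$.
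\end{proof}

\section{Reversible two-valued groups with thin orthogonals}\label{s_flat}

\begin{theorem}\label{thm_flat}
Let $X$ be a reversible two-valued group with at least two orthogonals, all of them thin. Then $X\cong W_{\Gamma,N,h,\varphi}$. The triple $(\Gamma,N,h)$ together with the class of $\varphi$ is a complete invariant of $X$.
\end{theorem}

Let $K\subset T$ be the subgroup generated by the orthogonals. The left and right stabilizers of $x$ in $T$ are $\{1,\lambda(x)\}$ and $\{1,\rho(x)\}$.

\begin{lem}\label{lem_K}
If $z\in xy$, then
\begin{equation}\label{eq_flat}
xy=\half(z+\lambda(x)z)=\half(z+z\rho(y)),\qquad \lambda(z)x=x\lambda(y).
\end{equation}
The group $K$ is Boolean, $Kx=xK$ for all $x$, and the $K$-orbits form a group $\Gamma$. The function $\lambda$ is constant on each orbit.
\end{lem}

\begin{proof}
The vector $xy$ is fixed by $\lambda(x)$ on the left and by $\rho(y)$ on the right. With Lemma~\ref{lem_rev}(b), this gives the first formula. Applied to $x\in z\bar y$, the first formula gives the second. The second formula and its mirror version give $xK=Kx$.

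If $s\in K$, then $sx=xs'$ with $s'\in K$, so $s\lambda(x)s^{-1}=\lambda(sx)=\lambda(xs')=\lambda(x)$. Thus $K$ is abelian and generated by involutions, and $\lambda$ is constant on orbits. By~\eqref{eq_flat}, a product of two orbits is one orbit.
\end{proof}

Write $\lambda_\gamma$ for the value of $\lambda$ on $\gamma\in\Gamma$. Let $[\delta]$, $\delta\in\Gamma$, be the basis of $\F_2\Gamma$. Define homomorphisms $\ell_\gamma\colon\F_2\Gamma\to K$ by $\ell_\gamma([\delta])=\lambda_{\gamma^{-1}\delta}$. By~\eqref{eq_flat},
\begin{equation}\label{eq_ell}
x\,\ell_\delta(v)=\ell_\gamma(v)\,x\qquad\text{for }x\in\gamma^{-1}\delta,\ v\in\F_2\Gamma .
\end{equation}
Comparing the stabilizers of $x$, we obtain
\begin{equation}\label{eq_ell2}
\ell_\gamma(v)\in\langle\ell_\gamma([\delta])\rangle\iff\ell_\delta(v)\in\langle\ell_\delta([\gamma])\rangle .
\end{equation}
The subspace $\bigcap_\gamma\ker\ell_\gamma$ is a left ideal. Let $N$ be the quotient module, and let $h$ be the image of $[1]$.

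\begin{lem}\label{lem_N}
We have $h\ne0$, and $\ell_1$ induces an isomorphism $N/\langle h\rangle\cong K$. In particular, $\dim N\ge3$.
\end{lem}

\begin{proof}
The map $\ell_1$ is surjective and kills $h$. Choose $\gamma$ with $\lambda_\gamma\ne1$. Then $\ell_\gamma([1])\ne1$, so $h\ne0$.

Let $\ell_1(v)=1$. By~\eqref{eq_ell2}, $\ell_\delta(v)\in\langle\ell_\delta([1])\rangle$ for every $\delta$. Adding $[1]$ to $v$ if necessary, we may assume that $\ell_\gamma(v)=1$. We must show that $\ell_\delta(v)=1$ for all $\delta$.

Let $\lambda_\delta\ne\lambda_\gamma$. By~\eqref{eq_ell2}, $\ell_\delta(v)$ also lies in $\langle\ell_\delta([\gamma])\rangle$. Moreover $\ell_\delta([\gamma])\notin\langle\ell_\delta([1])\rangle$, by~\eqref{eq_ell2} applied to $[\gamma]$, because $\lambda_\gamma\notin\langle\lambda_\delta\rangle$. Hence $\ell_\delta(v)=1$. As there are at least two orthogonals, one such $\delta$ has $\lambda_\delta\ne1$. Repeating the argument with it in place of $\gamma$ covers the remaining elements of $\Gamma$.
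\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_flat}]
Choose representatives $x_\gamma\in\gamma$ with $x_1=1$. Since $\ell_1(\gamma h)=\lambda_\gamma$, every element of $X$ is $\ell_1(n)x_\gamma$ for a unique $\gamma$ and a unique $n\in N/\langle h,\gamma h\rangle$. By~\eqref{eq_ell}, $x_\gamma\ell_1(n)=\ell_1(\gamma n)x_\gamma$. Define $\varphi$ by
$$
\ell_1(\varphi(\gamma,\delta))\,x_{\gamma\delta}\in x_\gamma x_\delta .
$$
By~\eqref{eq_flat}, the product of $X$ is then given by~\eqref{eq_W}. As shown in the proof of Proposition~\ref{prop_constr}, associativity means that $\varphi$ is a quasi-cocycle. A change of representatives changes $\varphi$ by an arbitrary normalized coboundary. No other choices were made.

Finally, apply the construction to $W_{\Gamma,N,h,\varphi}$, which is reversible by Lemma~\ref{lem_unique}(b). We get $K=N/\langle h\rangle$ and $\ell_\gamma(v)=\gamma^{-1}vh\bmod h$. As $\bigcap_\gamma\langle\gamma h\rangle=0$, the original data are recovered.
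\end{proof}

\section{Quasi-cocycles}\label{s_quasi}

Let $(v_i)_{i\in I}$ be a family spanning a vector space $N$ over $\F_2$, and put $m=\dim N$. Consider the complex
$$
Q^n=\prod_{(i_0,\dots,i_n)\in I^{n+1}}N/\langle v_{i_0},\dots,v_{i_n}\rangle,\qquad n\ge-1,
$$
with the \v Cech differential; here $Q^{-1}=N$. As for any \v Cech complex, its cohomology is unchanged if we index cochains by finite subsets of $I$ instead of tuples, or if we discard repeated vectors.

The next lemma and its proof are variants of a result of Everitt and Turner~\cite{ET}, which goes back to Lusztig~\cite{Lus}.

\begin{lem}\label{lem_vanish}
We have $H^n(Q)=0$ for $n\ne m-2$. If $m=\infty$, then $Q$ is acyclic.
\end{lem}

\begin{proof}
Let $m<\infty$. We may take $I$ finite and index cochains by subsets. We argue by induction on $|I|$. If some $v_i$ is zero, then $Q$ is the cone of an identity map and is acyclic. If the family is a basis, then $Q$ is the direct sum of the augmented cochain complexes of the simplices $I\setminus\{i\}$. These are acyclic unless $m=1$, when the cohomology lies in degree $-1$.

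Otherwise some $v_i\ne0$ lies in the span of the other vectors. The cochains supported on subsets containing $i$ form a subcomplex. It is the complex of the family $I\setminus\{i\}$ in $N/\langle v_i\rangle$, shifted up by one. The quotient is the complex of the family $I\setminus\{i\}$ in $N$. By induction, both have cohomology only in degree $m-2$.

For any non-empty $I$, let $S(I)$ be the complex with terms $\prod\langle v_{i_0},\dots,v_{i_n}\rangle$. Then $Q$ is the quotient of an acyclic complex by $S(I)$, so $H^n(Q)\cong H^{n+1}(S(I))$. Now let $m=\infty$. The complex $S(I)$ is the inverse limit of the complexes $S(I')$ over finite subsets $I'$. These consist of finite groups, so cohomology commutes with the limit. By the finite case, $H^{n+1}(S(I'))=0$ once $I'$ spans a space of dimension greater than $n+2$.
\end{proof}

Now take the family $(\gamma h)_{\gamma\in\Gamma}$ in a module $N$ as in the introduction. For finite $m$ put $L=H^{m-2}(Q)$. This is a finite $\Gamma$-module.

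\begin{propos}\label{prop_exact}
If $5\le m\le\infty$, then $H^2(\Gamma,N)\to\CH(\Gamma,N,h)$ is an isomorphism. For $m=3,4$ there is an exact sequence, in which groups of negative degree are zero,
$$
H^{3-m}(\Gamma,L)\to H^2(\Gamma,N)\to\CH(\Gamma,N,h)\to H^{4-m}(\Gamma,L)\to H^3(\Gamma,N).
$$
\end{propos}

\begin{proof}
The $\Gamma$-invariant part of $Q^{\ge0}$ is the complex defining $\CH(\Gamma,N,h)$, written in homogeneous coordinates. Each $Q^n$ with $n\ge0$ is coinduced from the trivial subgroup, because $\Gamma$ acts freely on $\Gamma^{n+1}$. So there is a spectral sequence with $E_2^{ij}=H^i(\Gamma,H^j(Q^{\ge0}))$ converging to the cohomology of the invariant part, see~\cite[Chapter~VII]{Bro}. By Lemma~\ref{lem_vanish}, its only non-zero rows are $j=0$, with coefficients $N$, and, for finite $m$, the row $j=m-2$, with coefficients $L$.
\end{proof}

In the following two examples $H^2(\Gamma,N)=H^3(\Gamma,N)=0$, while $\CH(\Gamma,N,h)\ne0$.

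\begin{example}\label{ex_3}
Let $\Gamma=\Z$ act on $N=\F_2[x]/(1+x+x^2+x^3)$ through multiplication by $x$, and let $h=1$. The orbit of $h$ consists of four vectors, any three of which form a basis. The complex indexed by their subsets has dimensions $3,8,6$ in degrees $-1,0,1$. So $\dim L=1$, and $\CH(\Gamma,N,h)\cong H^1(\Z,\F_2)=\F_2$.
\end{example}

\begin{example}\label{ex_4}
Let $\Gamma=\F_{16}^\times$, $N=\F_{16}$ and $h=1$. As $|\Gamma|$ is odd, taking invariants is exact, and $\CH(\Gamma,N,h)\cong L^\Gamma$. We index cochains by subsets of the $15$ points of the projective space of $N$ and compute the dimensions of the invariants.

The empty set contributes $0$. The points form one free orbit and contribute $3$. The pairs form seven free orbits and contribute $14$. The lines form two free orbits, which contribute $4$, and the orbit of $\F_4$. The latter contributes $0$, since $\F_4^\times$ has no non-zero fixed vector in $\F_{16}/\F_4$. The planes form one free orbit. The numbers of spanning subsets of a plane of sizes $3,\dots,7$ are $28,35,21,7,1$, and each such subset contributes $1$. Subsets spanning $N$ contribute nothing. By Lemma~\ref{lem_vanish},
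$$
\dim L^\Gamma=3-14+(4+28)-35+21-7+1=1 .
$$
The non-zero class defines a two-valued group with $8+14\cdot4=64$ elements.
\end{example}

\section{Completion of the classification}\label{s_end}

\begin{proof}[Proof of Theorem~\ref{thm_iso}]
Since $X$ is not a double, it has an orthogonal.

If inverses are not unique, apply Proposition~\ref{prop_nonunique}. Then $X$ is special or circular, by Propositions~\ref{prop_special} and~\ref{prop_circular}. If inverses are unique and some orthogonal is not its own inverse, then $X$ is circular by Proposition~\ref{prop_circular}. Otherwise $X$ is reversible by Lemma~\ref{lem_unique}(b). In that case Theorem~\ref{thm_thick} applies if some orthogonal is thick, Proposition~\ref{prop_special} applies if there is a single thin orthogonal, and Theorem~\ref{thm_flat} applies in the remaining case.

The four kinds are disjoint by Proposition~\ref{prop_constr}. The uniqueness of the data is part of the statements just quoted. In the circular case the element $p$ must be an orthogonal, so the only freedom is to invert it in case (a). The pair $(cp^{-1},p^{-1})$ then defines the same product as $(c,p)$. The last claim follows from Proposition~\ref{prop_exact}.
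\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Doubles are principal, so the first claim follows from Theorem~\ref{thm_iso}. By the same theorem, $W_{\Gamma,N,h,\varphi}$ is neither special nor circular.

Suppose that it is isomorphic to $X_{G,h'}$. Then $h'$ commutes with its conjugates, so they generate a Boolean normal subgroup $N'$. The orthogonals generate $N'/\langle h'\rangle$, so $\dim N'\ge3$. Thus $X_{G,h'}=W_{G/N',N',h',\varphi'}$ for an ordinary cocycle $\varphi'$. By uniqueness, the class of $\varphi$ lies in the image of $H^2(\Gamma,N)$. So the non-zero classes in Examples~\ref{ex_3} and~\ref{ex_4} give groups that are not principal.
\end{proof}

For an abelian group $A$, let $X_A$ be its coset group by the involution $a\mapsto a^{-1}$. It was asked in~\cite[Section~13]{BGV} whether $X_A$ determines $A$. This was proved there for finitely generated $A$.

\begin{cor}
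If $A$ and $A'$ are abelian groups and $X_A\cong X_{A'}$, then $A\cong A'$.
\end{cor}

\begin{proof}
We have $X_A=X_{G,h}$ with $G=A\rtimes\langle h\rangle$. There is a thick orthogonal if and only if $a^4\ne1$ for some $a\in A$. In that case $X_A$ determines $G$ by Theorem~\ref{thm_thick}, and $A$ is the centralizer in $G$ of any element of order greater than two.

Otherwise $A$ is a direct sum of copies of $C_4$ and $C_2$. The numbers of copies are the dimensions of $K$ and $T/K$, where $T=\{a\mid a^2=1\}$ is the group of thin elements and $K=\{a^2\mid a\in A\}$ is generated by the orthogonals.
\end{proof}

\section{Concluding remarks}

The classification is in terms of ordinary groups, monoids, orderings and cohomology classes. Some such reduction is unavoidable, since every group occurs through its double. Theorem~\ref{thm_iso} shows that, up to the two stated ambiguities, none of these data is redundant.

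In the theorem of Muzychuk and Ponomarenko~\cite{MP}, exceptions occur only when the orthogonals generate a Klein four-group, which corresponds to $\dim N=3$. Example~\ref{ex_4} shows that for two-valued groups there are exceptions in one more dimension, and Proposition~\ref{prop_exact} shows that there are none beyond it.

We have considered two-valued groups without topology. The Hausdorff case remains open, and an example in~\cite[Section~14]{BGV} shows that new phenomena appear there even for involutive groups.

\end{document}
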